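\documentclass[prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\head}[1]{\vspace{3mm}\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{Solar Neutrino Conversion into Massive Sterile Neutrino
on Interacting Atomic Electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solar neutrino conversion into a massive sterile neutrino gives a
$1/T$ recoil enhancement for a pseudoscalar mediator and a recoil gap
that measures the sterile mass. Both features have been calculated
only for free or independent electrons. We obtain the spectrum for the
many-electron Schr\"odinger atom with the full Coulomb interaction in
the initial and final states. It is a single integral over the
ground-state Compton profile, and we prove that this formula becomes
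exact for heavy atoms in every fixed recoil window. In the same limit,
the stepping approximation used in current bounds fails at leading
order. The gap is filled, and the rate at its edge is at most one half
of the stepping value. The mass cutoff also leaves a calculable deficit
at every recoil energy above the edge.
\end{abstract}

\maketitle

\head{Introduction}

Xenon detectors now record solar neutrinos through keV electron recoils
\cite{XENON26}. The XENON1T excess was not confirmed by XENONnT
\cite{XENONnT}, and the data are used instead to constrain new neutrino
interactions. One target is conversion into a massive sterile neutrino,
$\nu e\to\nu_s e$, through a light mediator. Ge, Pasquini and Sheng
\cite{GPS1} found two signatures of the mass $m_s$. A pseudoscalar
mediator acquires a $1/T$ enhancement at low recoil energy $T$, and the
spectrum has a lower edge from which $m_s$ can be inferred. Their
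calculation takes a free electron at rest. However, the relevant
momentum transfer of about $40$\,keV is below the typical electron
momentum in xenon.

Existing treatments of the atom fall into three categories. The first
is the stepping approximation \cite{Kopeikin}, which multiplies the
free cross section by the number of electrons with binding energy below
$T$. It underlies the XENONnT and LZ limits on sterile fermions in
\cite{Candela}. Kouzakov, Studenikin and Voloshin \cite{KSV} derived it
semiclassically for a massless neutrino and one bound electron, and
estimated the two-electron correction. The second category is
numerical. For our process, the most complete calculation we know is
\cite{GPS2}. It uses independent-electron orbitals with up to about 200
partial waves and finds that the edge is smeared. Correlations have been
included numerically for massless neutrinos \cite{RRPA}. The third
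category consists of general many-body statements. These give binding
corrections at high energy \cite{Plestid} or upper bounds on dark matter
rates \cite{Lasenby,Barker}, but not the spectrum at atomic energies.

We derive this spectrum for the interacting atom. Our formula needs no
excited state, only the Compton profile, which is measurable and
tabulated \cite{Biggs}. Its form is that of the Lindhard function
\cite{Lindhard} with an interacting momentum distribution
\cite{Niklasson}. It combines the impulse approximation
\cite{Eisenberger} with Pauli blocking, and it reduces for large $Z$ to
the local density picture of \cite{LindhardScharff}. These are known
approximations. The new result is a proof, from the many-body
Hamiltonian, that the formula is asymptotically exact for both the
charge and the spin response. We then use it to determine what remains
of the two signatures of \cite{GPS1}.

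\head{Sterile Neutrino and Light Mediator}

We take the interaction
\begin{equation}
\mathcal L=(y^\nu\phi\,\bar\nu_sP_L\nu+h.c.)
+\phi\,\bar e\,(y^e_S+i\gamma_5y^e_P)\,e .
\end{equation}
As in \cite{KSV,GPS2}, the electrons are nonrelativistic. The neutral
atom has the Hamiltonian $H=K+U$ with
\begin{equation}
K=\sum_{j=1}^Z\frac{\bp_j^2}{2m_e},\quad
U=-\sum_j\frac{Z\alpha}{|\br_j|}
+\sum_{i<j}\frac{\alpha}{|\br_i-\br_j|}.
\label{eq:H}
\end{equation}
Let $\Psi$ be any normalized antisymmetric ground state, with energy
$E_0$, and let $\cE\equiv H-E_0\ge0$. The two electron bilinears reduce,
up to a phase, to $O_S$ and $(q/2m_e)O_P$, where
\begin{equation}
O_a=\sum_j\tau_j\,e^{i\bq\cdot\br_j},\qquad
\tau=\begin{cases}1,&a=S,\\
\boldsymbol\sigma\cdot\hat\bq,&a=P.\end{cases}
\end{equation}
All atomic physics is contained in the responses
\begin{equation}
S_a(q,T)=\overline{\langle O_a\Psi,\,\delta(T-\cE)\,O_a\Psi\rangle},
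\end{equation}
where the bar averages over $\hat\bq$. Here $T$ is the total deposited
energy. Since $U$ commutes with $O_a$ and $\tau^2=1$, the double
commutator with $H$ gives the $f$-sum rule
\begin{equation}
\int_0^\infty dT\,T\,S_a(q,T)=\frac{Zq^2}{2m_e}.
\label{eq:fsum}
\end{equation}

The neutrino trace is $2p_\nu\cdot p_s=Q^2+m_s^2$ with $Q^2=q^2-T^2$.
The phase space is $d^3p_s/2E_s=\pi q\,dq\,dT/E_\nu$. The golden rule
then gives
\begin{equation}
\frac{d\sigma_a}{dT}=\frac1{8\pi E_\nu^2}
\int_{q_-}^{q_+}q\,dq\,F_a\,S_a(q,T),
\label{eq:master}
\end{equation}
with $q_\pm=E_\nu\pm\sqrt{(E_\nu-T)^2-m_s^2}$ and
\begin{equation}
\{F_S,F_P\}=\frac{(y^\nu)^2(Q^2+m_s^2)}{(Q^2+m_\phi^2)^2}
\left\{(y^e_S)^2,\frac{(y^e_P)^2q^2}{4m_e^2}\right\}.
\end{equation}
For an unpolarized atom, parity forbids interference between the two
couplings.

A free electron has $S_a=\delta(T-q^2/2m_e)$, which fixes $q$ to
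\begin{equation}
k\equiv\sqrt{2m_eT}.
\end{equation}
This reproduces the nonrelativistic limit of \cite{GPS1}, up to the
convention for $y^\nu$. The gap is the region $k<q_-$, and its edge is
$k=q_-$.

\head{Response of a Heavy Atom}

Let $n(\bp)$ be the exact spin-summed momentum density of $\Psi$, with
$\int d^3p\,n=Z$, and let $\bar n(p)$ be its spherical average. The
Compton profile is $J(s)=2\pi\int_{|s|}^\infty p\,\bar n(p)\,dp$. We
define
\begin{subequations}
\label{eq:SJ}
\begin{align}
S_J(q,T)&=\frac{m_e}{q}\,b(s),\qquad s=\frac{q^2-k^2}{2q},\\
b(s)&=J(s)-J\big(\sqrt{s^2+k^2}\big)\ge0 .
\end{align}
\end{subequations}
With the free excitation energy $\omega=(q^2+2\bp\cdot\bq)/2m_e$, this
is the same as
\begin{equation}
S_J=\int d^3p\,n(\bp)\,
\overline{[\delta(T-\omega)-\delta(T+\omega)]}.
\label{eq:Lind}
\end{equation}
Hence $S_J$ also obeys (\ref{eq:fsum}).

The typical electron velocity and momentum are $v=\alpha Z^{2/3}$ and
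$m_ev$, equal to $0.10$ and $53$\,keV in xenon. The heavy atom limit is
$Z\to\infty$ at fixed $v$. All masses and energies are held fixed, so
that binding stays as important as it is in the experiment.

We use two known facts about the ground state. First, the virial
theorem and the lower bound on $E_0$ obtained by dropping the repulsion
give
\begin{equation}
\int d^3p\,p^2\,n(\bp)\le CZ .
\label{eq:kin}
\end{equation}
Throughout, $C$ denotes constants independent of $Z$. Second, $n/Z$
converges weakly, as a probability measure, to its Thomas--Fermi (TF)
value \cite{Conta,FLS},
\begin{equation}
n_{\rm TF}(p)=\frac{\Omega(p)}{4\pi^3}.
\label{eq:TF}
\end{equation}
Here $\Omega(p)$ is the volume in which the local Fermi momentum
$p_F(r)$ of the neutral TF atom exceeds $p$. The ratio $\Omega/Z$ does
not depend on $Z$. It is positive for all $p$, because $p_F$ diverges at
the nucleus. We write $S_{\rm TF}$ for (\ref{eq:SJ}) evaluated with
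$n_{\rm TF}$.

{\bf Theorem.} {\it Let $W(q,T)$ be bounded, vanish for large $q$, and
be continuous outside a set of zero area. For $a=S$ and $a=P$, in the
heavy atom limit,}
\begin{equation}
\frac1Z\int_0^\infty\!dq\int_0^\infty\!dT\;W\,\frac{T}{q^2}\,
\big[S_a-S_J\big]\longrightarrow0 .
\label{eq:thm}
\end{equation}
{\it The same holds with $S_J$ replaced by $S_{\rm TF}$.}

\head{Coulomb Interaction and Free Propagation}

The idea of the proof is that a local particle--hole pair barely feels
$U$ during the collision, once its position is averaged over. The probe
can be approximated by such pairs in the norm that the $f$-sum rule
controls.

For a one-electron operator $a$, let $\Gamma(a)=\sum_ja_j$ and let $a_x$
be the translate of $a$ by ${\bf x}$. A capital letter denotes the
family $A_x=\Gamma(a_x)$. For families of vectors we use
\begin{equation}
(\Phi,\Phi')_*=\int d^3x\,\langle\Phi_x,\Phi'_x\rangle,
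\end{equation}
with norm $\|\cdot\|_*$. In a fixed unit of length, put $D=1+r^2$ and
$|a|=\|DaD\|_1$, where $\|\cdot\|_1$ is the trace norm.

{\it Size of the interaction.} Every normalized antisymmetric $\Psi$
satisfies
\begin{subequations}
\label{eq:lemma}
\begin{align}
\|A\Psi\|_*&\le\pi Z^{1/2}\,|a|,\label{eq:l1}\\
\|[U,A]\Psi\|_*&\le8\sqrt\pi\,Z\alpha\,|a|
=8\sqrt\pi\,v\,Z^{1/3}|a| .\label{eq:l2}
\end{align}
\end{subequations}
By the singular value decomposition of $DaD$ and the triangle
inequality, it suffices to treat $a=|u\rangle\langle u'|$ with
$\|Du\|=\|Du'\|=1$.

In terms of fermion operators, $A_x=c^\dagger(u_x)\,c(u'_x)$, and
$\|c^\dagger(u_x)\|=\|u\|\le1$. The vector $c(u'_x)\Psi$ is $\sqrt Z$
times a convolution in the first coordinate. Young's inequality gives
\begin{equation}
\int d^3x\,\|c(u'_x)\Psi\|^2\le Z\,\|u'\|_{L^1}^2\le\pi^2Z,
\end{equation}
where we used $\int d^3r\,D^{-2}=\pi^2$. This proves (\ref{eq:l1}).

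For (\ref{eq:l2}), let $V_z(\br)=1/|\br-{\bf z}|$. Fourier
transformation gives
\begin{equation}
\int d^3z\,\big[V_z(\br)-V_z(0)\big]^2=4\pi r .
\end{equation}
The constant $V_z(0)$ drops out of a commutator, so
\begin{equation}
\|[V_z,a]\|_1\le\|(V_z-V_z(0))u\|+\|(V_z-V_z(0))u'\| .
\end{equation}
Since $r\le D^2$, it follows that
\begin{equation}
\int d^3z\,\|[V_z,a]\|_1^2\le16\pi .
\label{eq:M}
\end{equation}
Now expand
\begin{equation}
[U,A_x]=-Z\alpha\,\Gamma([V_0,a_x])
+\alpha\sum_i\sum_{j\ne i}[V_{r_i},a_x]_j .
\label{eq:Ucomm}
\end{equation}
The Pauli principle implies $\|\Gamma(a')\|\le\|a'\|_1$ for any $a'$ and
any particle number. This bound is a standard tool in fermionic
mean-field dynamics \cite{BPS}. We also have
$\|[V_z,a_x]\|_1=\|[V_{z-x},a]\|_1$. By (\ref{eq:M}), the nuclear term
therefore contributes at most $4\sqrt\pi Z\alpha$.

In the second term of (\ref{eq:Ucomm}), fix $i$ and $\br_i={\bf z}$. The
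state is antisymmetric in the other electrons, so the sum over $j$ has
norm at most $\|[V_{z-x},a]\|_1$. Square this, integrate over ${\bf x}$
with (\ref{eq:M}), and then integrate over ${\bf z}$ with the normalized
distribution of $\br_i$. Each $i$ contributes at most $4\sqrt\pi\alpha$.
Summing over $i$ proves (\ref{eq:l2}).

{\it Localizing the probe.} Let $\gamma(q)$ be real and smooth, with
compact support in $(0,\infty)$. Define the Hermitian multiplication
operator
\begin{equation}
g(\br)=\int\frac{d^3q}{(2\pi)^3}\,\gamma(q)\,\zeta\,\tau\,
e^{i\bq\cdot\br},
\end{equation}
with $\zeta=1$ for $S$ and $\zeta=i$ for $P$. Its family is $G$.
Plancherel's theorem in ${\bf x}$ gives
\begin{align}
I(t)&\equiv(G\Psi,\cE\cos(\cE t)\,G\Psi)_*\nonumber\\
&=\int\frac{d^3q}{(2\pi)^3}\,\gamma^2\int dT\,T\cos(Tt)\,S_a .
\label{eq:It}
\end{align}

For Hermitian $a$ and $a'$, introduce
\begin{align}
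\cB(a,a')&=\int d^3x\,\langle\Psi,[A_x,[H,A'_x]]\Psi\rangle\nonumber\\
&=2\,{\rm Re}\,(A\Psi,\cE A'\Psi)_* .
\end{align}
This form is symmetric and nonnegative. Let $\cB_0$ be the same double
commutator with $K$ in place of $H$.

Consider operators $a_h$ whose momentum kernel is that of $g$ times a
Hermitian scalar kernel $h(\bp+\bq,\bp)$. The ${\bf x}$ integral makes
the double commutator with $K$ diagonal in momentum, and $\tau^2=1$
makes it trivial in spin. Thus
\begin{equation}
\cB_0(a_h,a_{h'})=2\!\int\! d^3p\,n\!\int\!\frac{d^3q}{(2\pi)^3}\,
\gamma^2\omega\,{\rm Re}(h^*h').
\label{eq:B0}
\end{equation}
Only the momentum density of $\Psi$ appears.

The probe $g$ corresponds to $h=1$. We approximate it by $a=a_h$ with
$h=\chi(\bp+\bq)\chi(\bp)$. The cutoff $\chi$ is smooth and compactly
supported, obeys $0\le\chi\le1$, and equals $1$ for $p\le\Lambda$. The
freely evolved operator $a(t)$ is obtained by $h\to he^{-i\omega t}$.
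Both $a(t)$ and $[\bp^2,a]$ have smooth, compactly supported kernels.
Their norms $|\cdot|$ are therefore finite, independent of $Z$, and
bounded for bounded $t$. Below, $O(\cdot)$ may depend on $\Lambda$ and
$t$, while $C$ does not.

From (\ref{eq:lemma}),
\begin{align}
|(\cB-\cB_0)(a(t),a)|&\le2\|A(t)\Psi\|_*\|[U,A]\Psi\|_*\nonumber\\
&=O(Z^{5/6}).
\label{eq:BB0}
\end{align}
Since $[U,G]=0$, we have $\cB=\cB_0$ on the pairs $(g,g)$ and $(a,g)$.
By symmetry the same holds on $(g,a)$.

The factor $1-h$ vanishes unless $p>\Lambda-C$, and $|\omega|\le C(1+p)$
on the support of $\gamma$. For large $\Lambda$, Eqs.~(\ref{eq:kin}) and
(\ref{eq:B0}) then give $|\cB_0(g-a,g-a)|\le CZ/\Lambda$. Consequently,
\begin{equation}
\|\cE^{1/2}(G-A)\Psi\|_*^2\le CZ/\Lambda+O(Z^{5/6}).
\end{equation}
The $f$-sum rule gives $\|\cE^{1/2}G\Psi\|_*^2\le CZ$. By the
Cauchy--Schwarz inequality, replacing $G$ by $A$ in (\ref{eq:It})
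changes $I(t)$ by at most $CZ\Lambda^{-1/2}+O(Z^{11/12})$.

{\it Time evolution.} Using $\cE\Psi=0$ and $\dot A=-i[K,A]$, Duhamel's
formula reads
\begin{multline}
e^{-i\cE t}A\Psi-A(t)\Psi\\
=-i\int_0^tdt'\,e^{-i\cE(t-t')}[U,A(t')]\Psi .
\end{multline}
By (\ref{eq:l2}), the right side has norm $O(Z^{1/3})$. By
(\ref{eq:lemma}), the vector $\cE A\Psi=[K,A]\Psi+[U,A]\Psi$ has norm
$O(Z^{1/2})$. Together with (\ref{eq:BB0}), this yields
\begin{align}
(A\Psi,\cE\cos(\cE t)A\Psi)_*
&=\tfrac12\cB(a(t),a)+O(Z^{5/6})\nonumber\\
&=\tfrac12\cB_0(a(t),a)+O(Z^{5/6}).
\end{align}
In (\ref{eq:B0}) the last expression has the weight $h^2\cos\omega t$.
Removing $h^2$ costs at most $CZ/\Lambda$. Taking first $Z\to\infty$ and
then $\Lambda\to\infty$, we obtain
\begin{equation}
I(t)=\int\! d^3p\,n\!\int\!\frac{d^3q}{(2\pi)^3}\,
\gamma^2\,\omega\cos\omega t+o(Z).
\label{eq:Ifin}
\end{equation}
By (\ref{eq:Lind}), the leading term is exactly (\ref{eq:It}) with $S_a$
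replaced by $S_J$.

{\it General weights.} The $\bq$ integral in (\ref{eq:Ifin}) is
continuous in $\bp$ and grows at most linearly. Equations (\ref{eq:kin})
and (\ref{eq:TF}) thus allow $n\to n_{\rm TF}$ with error $o(Z)$. The
resulting limit of $I(t)/Z$ is continuous in $t$.

Consider the positive measures $(2m_eT/Zq^2)\,S\,dq\,dT$ for $S=S_a$ and
$S=S_J$. By L\'evy's continuity theorem, both converge to the TF measure
when tested with $\gamma(q)^2f(T)$, for any bounded continuous $f$. By
(\ref{eq:fsum}), each measure assigns to a strip in $q$ a mass equal to
its width, so no mass accumulates at $q=0$. They therefore converge
weakly on every bounded range of $q$. The TF measure has a density, so
the convergence extends to bounded $W$ whose discontinuities have zero
area. This completes the proof. \hfill$\square$

\head{Solar Neutrino}

The condition $q_-\le q\le q_+$ is equivalent to $q>T$ and
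\begin{equation}
E_\nu\ge E_{\min}=\frac{Q^2+m_s^2}{2(q-T)} .
\end{equation}
Let $\Phi(E_\nu)$ be the flux of the flavors that couple to $\nu_s$,
including the $^7$Be and $pep$ lines. It enters only through
$\eta(E)=\int_E^\infty dE'\,\Phi(E')/E'^2$. Inserting (\ref{eq:SJ}) into
(\ref{eq:master}), the rate per atom is
\begin{equation}
\boxed{\;\frac{dR_a}{dT}=\frac{m_e}{8\pi}\int_T^\infty dq\,
F_a\,\eta(E_{\min})\,b(s).\;}
\label{eq:rate}
\end{equation}

Let $\epsilon(T)$ be the acceptance of a recoil bin, including
resolution. We take it to be bounded, piecewise continuous, and zero
below some positive threshold. The number of events corresponds to
$W\propto q^3\epsilon F_a\eta/T$ in (\ref{eq:thm}).

The solar flux ends at some $E_{\max}$. Wherever $\eta\neq0$, we have
$q\le2E_{\max}$ and $q-T\ge m_s^2/2E_{\max}$. So $W$ is bounded for every
$m_s>0$, even if $m_\phi=0$. Its discontinuities lie on curves, and the
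theorem applies. Since $S_{\rm TF}>0$, the limiting rate per electron is
positive in any kinematically open bin. The {\it relative} error of
(\ref{eq:rate}) in such a bin therefore tends to zero, for any mediator
mass.

\head{Electron Recoil Signal}

The features of the spectrum are clearest at fixed $E_\nu$ and for the
benchmark $m_\phi=0$ of \cite{GPS1}. In this section and the next we
take $T\ll q_-$, so that $Q^2\simeq q^2$, and we send $q_+\to\infty$. A
finite $q_+$ only strengthens the upper bounds below. The pseudoscalar
cross section becomes
\begin{subequations}
\begin{align}
\frac{d\sigma_P}{dT}&=\frac{(y^\nu y^e_P)^2}{32\pi m_eE_\nu^2}\,
\mathcal R(T),\\
\mathcal R(T)&=\int_{q_-}^\infty dq\,\Big(1+\frac{m_s^2}{q^2}\Big)\,b .
\label{eq:R}
\end{align}
\end{subequations}
A free electron gives $\mathcal R=(1+\mu)\,\theta(k-q_-)$, where
$\mu\equiv m_s^2/k^2$ is the $1/T$ enhancement.

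The inversion $q\to k^2/q$ sends $s\to-s$ and leaves $b$ unchanged.
Hence
\begin{align}
Z_*(T)&\equiv\int_0^\infty\! b\,dq=\int_0^\infty\!\frac{k^2}{q^2}\,b\,dq
=\int_k^\infty\!\Big(1+\frac{k^2}{q^2}\Big)b\,dq\nonumber\\
&=Z-\int_{p>k}d^3p\,n(\bp)\sqrt{1-k^2/p^2}.
\label{eq:Zs}
\end{align}
The last line follows from $q=s+\sqrt{s^2+k^2}$, which gives
$Z_*=\int_{-\infty}^\infty b\,ds$.

In the TF limit,
$Z-Z_*=\int d^3r\,(p_F^2-k^2)_+^{3/2}/3\pi^2$ is the number of electrons
bound by more than $T$. So $Z_*$ is the TF stepping count of \cite{KSV}.
The first two integrals in (\ref{eq:Zs}) are those for weak and magnetic
scattering of a massless neutrino. In that case, the theorem establishes
stepping at leading order for the interacting atom.

For a massive final state the answer is different. The same change of
variable gives
\begin{equation}
\mathcal R=(1+\mu)\!\int_{s_-}^\infty\! b\,ds
-(\mu-1)\!\int_{|s_-|}^\infty\frac{s\,b\,ds}{\sqrt{s^2+k^2}},
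\label{eq:Rs}
\end{equation}
where $s_-=(q_-^2-k^2)/2q_-$. There are three consequences.

First, $b\ge0$ implies $\mathcal R\le Z_*(1+\mu)$, with equality for
$q_-\to0$. The pseudoscalar enhancement survives well above the edge,
and binding cannot increase it.

Second, at and below the edge, the third integral in (\ref{eq:Zs}) gives
for any weight $w(q)\ge0$
\begin{equation}
\int_{q_-}^\infty w\,b\,dq\le
Z_*\sup_{q\ge q_-}\frac{q^2w(q)}{q^2+k^2}.
\label{eq:sup}
\end{equation}
For the pseudoscalar with $m_s\ge k$, the supremum is at $q_-$:
\begin{equation}
\mathcal R\le Z_*\,\frac{q_-^2+m_s^2}{q_-^2+k^2},\qquad k\le q_- .
\end{equation}
At the edge this equals $\frac12Z_*(1+\mu)$. The scalar weight
$w=(q^2+m_s^2)/q^4$ also has its supremum at $q_-$ and gives the same
factor $\frac12$. For any momentum distribution, stepping is thus too
large by at least a factor of two at the edge. This error does not
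shrink as $Z\to\infty$.

Third, the gap is filled at leading order in $Z$. In the TF limit,
\begin{equation}
b(s)=\frac1{2\pi^2}\int_{|s|}^{\sqrt{s^2+k^2}}p\,\Omega(p)\,dp>0 .
\end{equation}
This confirms for the correlated atom the smearing seen in \cite{GPS2},
and it fixes the shape. As $T\to0$, the spectrum vanishes linearly,
\begin{equation}
\mathcal R\simeq\frac{m_eT}{2\pi^2}\int_{q_0}^\infty dq\,
\Big(1+\frac{m_s^2}{q^2}\Big)\Omega(q/2),
\end{equation}
with $q_0=E_\nu-\sqrt{E_\nu^2-m_s^2}$. Per electron, the whole TF
spectrum depends on the element only through $\alpha Z^{2/3}$.

To illustrate the size of these effects, we model xenon by hydrogenic
closed-shell profiles,
$J=\sum_iN_i\,8\beta_i^5/[3\pi(s^2+\beta_i^2)^3]$. Slater's screening
rules give the kinetic energies $K_i=\beta_i^2/2m_e$:
\begin{center}
\begin{tabular}{c|ccccccc}
$N_i$&2&8&8&10&8&10&8\\\hline
$K_i$/keV&39.2&8.45&2.76&1.63&0.685&0.219&0.058
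\end{tabular}
\end{center}
All integrals are then elementary. In particular,
\begin{equation}
Z_*=\sum_iN_i\big[1-(1+T/K_i)^{-5/2}\big].
\end{equation}
This equals $43.8$, $48.0$ and $51.5$ at $T=2$, $4$ and $10$\,keV. The
actual shell counts are $44$, $44$ and $52$. As expected, the formula
averages over the $L$ edges near $5$\,keV.

For $E_\nu=300$\,keV and $m_s=150$\,keV, the edge of the gap lies at
$1.74$\,keV. There $\mu=12.6$, $Z_*=42.8$, and the second integral in
(\ref{eq:Rs}) is $5.1$. The rate is $0.40$ of $Z_*(1+\mu)$.

\head{Interplay with the Massless Counterpart}

The $1/T$ shape alone does not establish a mass. Consider a massless
final state with both electron couplings, related by
$y^e_S=y^e_P\,m_s/2m_e$. Its $F_S+F_P$ equals the massive $F_P$ for
every $m_\phi$. By the theorem, the charge and spin responses coincide
at leading order, so the atom does not lift this degeneracy. Only the
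limits on $q$ do.

For $m_\phi=0$, the massless model has the spectrum $Z_*(1+\mu)$. The
massive one falls short of it by
\begin{equation}
\Delta(T)=\int_0^{q_-}dq\,\Big(1+\frac{m_s^2}{q^2}\Big)\,b .
\end{equation}
For free electrons, $\Delta$ vanishes above the edge, so the test
proposed in \cite{GPS1} needs a threshold below the edge. In a heavy
atom $b>0$, and $\Delta$ is positive at every $T$. At a fixed weight
$1+m_s^2/q^2$, it increases strictly with $q_-$. In principle the
kinematic mass can therefore be tested even when the gap lies below
threshold, although $\Delta$ is small far above the edge.

\head{Vector Mediator}

A vector boson $Z'$ with couplings $g^\nu_L$ and $g^e_V$ probes the
electron density at leading order in $v$. The time-time component of the
neutrino tensor gives
\begin{equation}
F_V=(g^\nu_Lg^e_V)^2\,
\frac{4E_\nu(E_\nu-T)-Q^2-m_s^2}{(Q^2+m_{Z'}^2)^2}.
\end{equation}
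The cross section is (\ref{eq:master}) with $F_V$ and the charge
response $S_S$, so the theorem applies unchanged. For $m_{Z'}=0$ and
$Q^2\simeq q^2$, the function $q^2F_V/(q^2+k^2)$ decreases on the
allowed range. Equation (\ref{eq:sup}) again bounds the rate at the edge
by one half of the stepping value. The spatial electron current adds
corrections of relative order $v$, which we have not included.

\head{Conclusions}

The recoil spectrum of $\nu e\to\nu_se$ on a heavy atom is fixed by the
ground-state Compton profile through (\ref{eq:rate}). We have proved
this at leading order in $Z$, with all Coulomb correlations and
final-state interactions retained. The pseudoscalar enhancement
survives. The sharp gap does not, and stepping fails near its edge for
scalar, pseudoscalar and vector mediators alike. Equation
(\ref{eq:rate}) replaces stepping at the cost of one integral.

The theorem concerns the nonrelativistic Hamiltonian (\ref{eq:H}) and
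recoil bins of fixed width. It does not resolve individual shell edges,
and it gives no certified error at $Z=54$. The xenon numbers above are
model estimates, and we have not refitted any data. A quantitative bound
on the remainder in (\ref{eq:thm}) is the natural next step.

\end{document}
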